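\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\dist}{{\rm dist}\,}

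\begin{document}

\title[The two-scale expansion for Hamilton--Jacobi equations]
{The two-scale expansion for convex Hamilton--Jacobi equations in periodic media and perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Two-scale expansion; selection of correctors; periodic homogenization; convex Hamilton--Jacobi equations; perforated domains; weak KAM theory}
\subjclass[2020]{35B27, 35C20, 35F21, 37J51, 49L25}

\begin{abstract}
We justify the two-scale expansion $u^\ep=u+\ep w(x,t,x/\ep)+o(\ep)$ in the periodic homogenization of Hamilton--Jacobi equations. It holds at almost every point, in every dimension, in the whole space and on perforated domains with state constraints. The Hamiltonian is continuous, coercive and strictly convex, and the initial datum is Lipschitz and either differentiable or semiconcave. We give a formula for the corrector $w$ that the limit selects; it need not be determined by $Du$. Strong two-scale convergence of the gradients follows. Examples show that strict convexity and the condition on the datum cannot be dropped, and that the remainder has no rate even for smooth data.
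\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a connected open set with $C^1$ boundary such that $\Om+\Z^n=\Om$. We allow $\Om=\R^n$, and the results below are new in that case too. Put $\Om_\ep=\ep\Om$, and denote by $u^\ep$ the viscosity solution of
\begin{equation}\label{eq:ep}
\left\{\begin{aligned}
u^\ep_t+H\left(\frac x\ep,Du^\ep\right)&\le 0 &&\text{in }\Om_\ep\times(0,\infty),\\
u^\ep_t+H\left(\frac x\ep,Du^\ep\right)&\ge 0 &&\text{on }\ol\Om_\ep\times(0,\infty),\\
u^\ep(\cdot,0)&=g &&\text{on }\ol\Om_\ep.
\end{aligned}\right.
\end{equation}
When $H$ is periodic and coercive, $u^\ep$ tends to the solution of
\begin{equation}\label{eq:lim}
u_t+\Hb(Du)=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=g.
\end{equation}
The number $\Hb(p)$ is characterized by the existence of a periodic solution, called a corrector, of the cell problem
\begin{equation}\label{eq:cell}
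H(y,p+Dv)\le\Hb(p)\quad\text{in }\Om,\qquad H(y,p+Dv)\ge\Hb(p)\quad\text{on }\ol\Om.
\end{equation}
Equations \eqref{eq:lim} and \eqref{eq:cell} are usually derived from the ansatz
\begin{equation}\label{eq:ansatz}
u^\ep(x,t)=u(x,t)+\ep\, w\left(x,t,\frac x\ep\right)+o(\ep),
\end{equation}
in which $w(x,t,\cdot)$ is a corrector for $p=Du(x,t)$. The known proofs of homogenization do not establish \eqref{eq:ansatz}.

For convex $H$, Tran and Yu \cite{TY} in the whole space, and Han, Jing, Mitake and Tran \cite{HJMT} on perforated domains, showed that $(u^\ep-u)/\ep$ is bounded. This leaves the question of whether the quotient has a limit profile and, if so, which of the many solutions of \eqref{eq:cell} it is. We prove that \eqref{eq:ansatz} is true almost everywhere for strictly convex $H$, and we identify $w$.

\subsection{Relevant Literature}
Qualitative homogenization goes back to \cite{LPV,Ev} in the whole space and to \cite{HI,Al} on perforated domains. In the whole space, the rate $O(\ep^{1/3})$ was proved in \cite{CDI} without convexity, and $O(\ep)$ can fail in that generality \cite{Co}. In the convex case, after the partial results of \cite{MTY}, the rate $O(\ep)$ was obtained in \cite{TY,HJMT} by means of Burago's curve cutting argument \cite{Bu}. Later work treats Neumann conditions \cite{MN}, obstacle problems \cite{SY}, and the dependence of $\Hb$ on $\Om$ \cite{HT}. Almost everywhere rates for viscous quadratic equations are proved in \cite{LTY}.

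The obstacles to \eqref{eq:ansatz} are discussed in the introduction of \cite{MTY}. The function $u$ is not smooth, correctors are not unique even modulo constants, and they cannot in general be chosen continuously in $p$. In one dimension, correctors for the related conservation laws were studied in \cite{ES}. In higher dimensions, the closest results concern a single fixed $p$. If $g$ is affine, then \eqref{eq:ansatz} is a statement about large time behavior, and it follows from \cite{Fa,BS,DS}, or from \cite{Mi} under state constraints. The static counterpart is the vanishing discount theorem of \cite{DFIZ}. We know of no earlier proof of \eqref{eq:ansatz} for general convex Hamiltonians and nonaffine data in dimension $n\ge2$.

\subsection{Settings}
The standing assumptions are the following.
\begin{itemize}
\item[(A1)] $H\in C(\T^n\times\R^n)$, where $\T^n=\R^n/\Z^n$.
\item[(A2)] $\min_y H(y,p)/|p|\to\infty$ as $|p|\to\infty$.
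\item[(A3)] $H(y,\cdot)$ is convex for every $y$.
\item[(A4)] $g$ is Lipschitz on $\R^n$.
\end{itemize}
For the expansion we need two more.
\begin{itemize}
\item[(A5)] $H(y,\cdot)$ is strictly convex for every $y$.
\item[(A6)] The superdifferential $D^+g(\xi)$ is nonempty for every $\xi\in\R^n$.
\end{itemize}
Condition (A6) holds if $g$ is differentiable or semiconcave. Condition (A2) is only a normalization of coercivity. Indeed, for coercive $H$ the gradients of $u^\ep$ are uniformly bounded, so replacing $H$ by $\max\{H,|p|^2-C\}$ with $C$ large does not change $u^\ep$, and it preserves (A3) and (A5).

Let $L$ and $\Lb$ be the Legendre transforms of $H$ and $\Hb$. They are finite, convex and superlinear in the velocity. The Hopf--Lax formula reads
\begin{equation}\label{eq:HL}
u(x,t)=\min_{h\in\R^n}\left\{g(x-th)+t\Lb(h)\right\}.
\end{equation}
We write $\cV(x,t)$ for the set of minimizing velocities $h$, and $\cD$ for the set of points of $\R^n\times(0,\infty)$ at which $u$ is differentiable. The set $\cD$ has full measure.

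Let $X=\ol\Om/\Z^n$. A \emph{curve} is a Lipschitz map $\gam:[0,T]\to\ol\Om$ with $T\ge0$. Its duration is $T(\gam)=T$, its displacement is $\Delta(\gam)=\gam(T)-\gam(0)$, and its action at momentum $p$ is
\[
A_p(\gam)=\int_0^T\left(L(\gam,\dot\gam)-p\cdot\dot\gam+\Hb(p)\right)ds.
\]
It goes from $a\in X$ to $b\in X$ if its endpoints project to $a$ and $b$, and it is a \emph{loop at $a$} if $a=b$. The Ma\~n\'e potential is
\[
S_p(a,b)=\inf\{A_p(\gam):\gam\text{ goes from $a$ to $b$}\}.
\]

\subsection{Main results}
The corrector is described in terms of the average velocities that can be sustained at no cost from a given point.

\begin{defn}\label{def:rot}
For $p\in\R^n$ and $z\in X$, the \emph{rotation set} $\cR_p(z)$ consists of all $h\in\R^n$ for which there are loops $\gam_j$ at $z$, with a common Lipschitz constant, such that
\[
T(\gam_j)\to\infty,\qquad A_p(\gam_j)\to0,\qquad \Delta(\gam_j)/T(\gam_j)\to h.
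\]
A \emph{$(p,h)$-itinerary} is a tuple $(z_1,\dots,z_{n+1})$ of points of $X$, not necessarily distinct, such that $h$ is a convex combination of vectors $h_i\in\cR_p(z_i)$, $1\le i\le n+1$.
\end{defn}

For $(x,t)\in\cD$, $p=Du(x,t)$ and $y\in X$, define
\begin{equation}\label{eq:w}
w(x,t,y)=\inf\left\{\sum_{i=0}^{n}S_p(z_i,z_{i+1})+S_p(z_{n+1},y)\right\}.
\end{equation}
The infimum is over all $h\in\cV(x,t)$, all $(p,h)$-itineraries $(z_1,\dots,z_{n+1})$, and all $z_0\in X$. Thus $w$ is the least cost of a trip to $y$ that visits enough places to produce an optimal macroscopic velocity. We regard $w$ as a periodic function of $y\in\ol\Om$.

We compare $u^\ep$ with the ansatz on the microscopic neighborhoods
\[
N_{\ep,R}=\left\{(x',t')\in\ol\Om_\ep\times(0,\infty):|x'-x|+|t'-t|\le R\ep\right\}
\]
of a fixed point $(x,t)\in\cD$, through the remainder
\[
\rho^\ep(x',t')=\frac{u^\ep(x',t')-u(x',t')}{\ep}-w\left(x,t,\frac{x'}\ep\right).
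\]

\begin{thm}\label{thm:main1}
Assume {\rm(A1)--(A6)}. For almost every $(x,t)\in\cD$, the function $w(x,t,\cdot)$ is a solution of \eqref{eq:cell} with $p=Du(x,t)$, and
\begin{equation}\label{eq:main}
\lim_{\ep\to0}\ \sup_{N_{\ep,R}}|\rho^\ep|=0\qquad\text{for every }R\ge\sqrt n.
\end{equation}
In particular, \eqref{eq:ansatz} holds as $\ep\to0$ with $x\in\ol\Om_\ep$. If $g$ is convex, these conclusions hold at every point of $\cD$.
\end{thm}

The whole family converges, and the additive constant in the corrector is determined. Nothing is assumed about the regularity of $\Hb$, the uniqueness of correctors, or the underlying dynamics.

\begin{rem}\label{rem:diff}
Let $\cA_p=\{z:\cR_p(z)\ne\emptyset\}$, the projected Aubry set. Both $\cR_p(z)$ and $\cV(x,t)$ are contained in $\partial\Hb(p)$; see Section \ref{sec:prelim}. Hence, if $\Hb$ is differentiable at $p=Du(x,t)$, the triangle inequality reduces \eqref{eq:w} to
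\[
w(x,t,y)=\inf\{S_p(z_0,z)+S_p(z,y):z_0\in X,\ z\in\cA_p\}.
\]
This depends only on $(y,p)$, so the expansion takes its classical form $u+\ep v(x/\ep,Du)$. At corners of $\Hb$ the classical form can be false for every choice of $v$. In Lemma \ref{lem:lanes}, the selected corrector jumps inside an open set on which $u\equiv0$.
\end{rem}

Our second result describes the oscillations of the gradient and gives the exact size of the error. It is stated by periodic unfolding \cite{CDG}. Let $Y_\Om=(0,1)^n\cap\Om$ and $\pi_\ep(x,y)=\ep\lfloor x/\ep\rfloor+\ep y$.

\begin{thm}\label{thm:main2}
Assume {\rm(A1)--(A6)}. Let $Q\subset\R^n\times(0,\infty)$ be a compact box, let $Q_\ep=Q\cap(\Om_\ep\times\R)$, and let $1\le r<\infty$. As $\ep\to0$,
\begin{gather}
\int_Q\int_{Y_\Om}\left|Du^\ep(\pi_\ep(x,y),t)-Du(x,t)-D_yw(x,t,y)\right|^r\,dy\,dx\,dt\to0,\label{eq:grad}\\
\|u^\ep_t-u_t\|_{L^r(Q_\ep)}\to0,\qquad
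\ep^{-1}\|u^\ep-u\|_{L^r(Q_\ep)}\to\|w\|_{L^r(Q\times Y_\Om)}.\label{eq:norms}
\end{gather}
\end{thm}

The last limit can vanish only if $H(\cdot,Du(x,t))$ is constant on $\Om$ for almost every $(x,t)\in Q$. Apart from this degenerate situation, the rate $O(\ep)$ of \cite{TY,HJMT} is therefore attained by every Hamiltonian and every datum under consideration.

Both (A5) and (A6) are needed for \eqref{eq:main}, by Lemma \ref{lem:fail}. Without (A5), for instance when $H=a(y)|p|$, we do not obtain a full expansion, since the error may oscillate in the fast time $t/\ep$. Our third result identifies $w$ as the lower envelope of these oscillations.

\begin{thm}\label{thm:main3}
Assume {\rm(A1)--(A4)}.
\begin{itemize}
\item[(i)] For almost every $(x,t)\in\cD$ and every $R\ge\sqrt n$,
\[
\liminf_{\ep\to0}\ \inf_{N_{\ep,R}}\rho^\ep\ge0.
\]
\item[(ii)] Assume also {\rm(A6)}. For every $(x,t)\in\cD$ and $\delta>0$ there is $C_\delta$ such that, for every $R\ge\sqrt n$,
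\[
\limsup_{\ep\to0}\ \sup_{(x',t')\in N_{\ep,R}}\ \min_{|\tau|\le C_\delta}\rho^\ep(x',t'+\ep\tau)\le\delta.
\]
\end{itemize}
\end{thm}

The proof has two main steps. In the upper bound we cut and reconnect curves as in \cite{Bu,TY,HJMT}. There each reconnection costs $O(1)$, which is the size of the term we want to compute. We cut only loops of small action and reconnect through their base point, which makes the cost arbitrarily small.

The lower bound is more delicate. Where $g$ is not convex, an optimal curve can gain $O(\ep)$ by moving its starting point a distance much larger than $\ep$. Its action must then be measured at a nearby momentum $q\ne p$. But $q\mapsto S_q$ is only known to be upper semicontinuous, which is the wrong direction. Proposition \ref{prop:HL} resolves this: at almost every point, $q$ may be taken from any prescribed bounded Borel set containing $p$. We do not know whether the exceptional null set in Theorem \ref{thm:main1} can be removed.

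\subsection*{Notations}
A point of $\ol\Om$ and its projection to $X$ are denoted by the same letter. For $a,b\in X$, $|a-b|$ is their distance in $\T^n$. Curves are concatenated after translation by integer vectors. The integer part $\lfloor\cdot\rfloor$ is taken componentwise, and $|E|$ is the Lebesgue measure of $E$. Constants $C$ may change from line to line but never depend on $\ep$ or $\delta$.

\subsection*{Organization of this paper}
Section \ref{sec:prelim} collects preliminary facts. Long curves of small action are analyzed in Section \ref{sec:loops}, and the property of the Hopf--Lax formula mentioned above is proved in Section \ref{sec:HL}. Theorems \ref{thm:main1} and \ref{thm:main3} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:main2} in Section \ref{sec:grad}. Section \ref{sec:ex} contains the examples. Two auxiliary lemmas are proved in Appendix \ref{appendix}.

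\section{Preliminaries}\label{sec:prelim}

We use the following known facts, valid under (A1)--(A4).
\begin{itemize}
\item[(P1)] Any $a,b\in\ol\Om$ are joined in $\ol\Om$ by a curve of length at most $C|a-b|$ \cite[Lemma 2.6]{HI}.
\item[(P2)] The functions $u^\ep$ are Lipschitz, uniformly in $\ep$, and
\[
u^\ep(x,t)=\min\left\{g(\ep\gam(0))+\ep\int_0^{t/\ep}L(\gam,\dot\gam)\,ds:\ \gam(t/\ep)=x/\ep\right\}.
\]
The speed of minimizers is bounded independently of $\ep,x,t$. See \cite[Section 1.2 and Lemma 2.1]{HJMT}; the proofs there are written for quadratic growth but use only superlinearity.
\item[(P3)] $|u^\ep-u|\le C\ep$ on $\ol\Om_\ep\times[0,\infty)$ for $\ep\in(0,1)$ \cite[Theorem 1.1]{TY}, \cite[Theorem 1.1]{HJMT}.
\item[(P4)] Problem \eqref{eq:cell} has a periodic solution $v_p$ whose Lipschitz constant is bounded for bounded $p$ \cite{HI}.
\end{itemize}

The function $p\cdot y+v_p(y)-t\Hb(p)$ solves the equation in \eqref{eq:ep} with $\ep=1$. So (P2) gives, for every curve $\gam$ on $[0,T]$,
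\begin{equation}\label{eq:dom}
A_p(\gam)\ge v_p(\gam(T))-v_p(\gam(0))\ge-C,
\end{equation}
with $C$ uniform for bounded $p$. In particular, loops have nonnegative action. For the loops of Definition \ref{def:rot} and any $q$, this says
\[
0\le A_q(\gam_j)=A_p(\gam_j)-(q-p)\cdot\Delta(\gam_j)+T(\gam_j)\left(\Hb(q)-\Hb(p)\right).
\]
Dividing by $T(\gam_j)$, we find $\cR_p(z)\subset\partial\Hb(p)$.

The potential $S_p$ satisfies the triangle inequality, and $|S_p(a,b)|\le C|a-b|$ by (P1) and \eqref{eq:dom}. Hence it is Lipschitz on $X\times X$, uniformly for bounded $p$. As an infimum of continuous functions, $p\mapsto S_p(a,b)$ is upper semicontinuous.

\begin{lem}\label{lem:connect}
For $p\in\R^n$ and $\delta>0$ there is $C_\delta$ such that any $a,b\in X$ are joined by a curve with duration and speed at most $C_\delta$ and with action $A_p$ at most $S_p(a,b)+\delta$.
\end{lem}

\begin{proof}
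Take a finite $\eta$-net in $X$. For each ordered pair of its points, fix a curve whose action is within $\eta$ of the infimum. Use (P1) to join $a$ and $b$ to the net by unit speed curves of length at most $C\eta$. The resulting action is at most $S_p(a,b)+C\eta$, and we take $\eta$ small.
\end{proof}

\begin{lem}\label{lem:char}
Let $(x,t)\in\cD$, $p=Du(x,t)$, $h\in\cV(x,t)$ and $\xi=x-th$. Then:
\begin{itemize}
\item[(i)] $u_t(x,t)=-\Hb(p)$ and $\Lb(h)=p\cdot h-\Hb(p)$;
\item[(ii)] $D^+g(\xi)\subset\{p\}$;
\item[(iii)] $Du=p$ at every point of $\cD$ of the form $(\xi+\sigma th,\sigma t)$ with $0<\sigma\le1$.
\end{itemize}
\end{lem}

\begin{proof}
Equation \eqref{eq:lim} holds at points of $\cD$. Also $u(x+z,t)\le g(\xi)+t\Lb(h+z/t)$, with equality at $z=0$. Thus $p\in\partial\Lb(h)$, which proves (i).

For $0\le\sigma\le1$, the semigroup property of \eqref{eq:HL} gives
\[
u(x+z,t)\le u(\xi+\sigma th+z,\sigma t)+(1-\sigma)t\Lb(h),
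\]
with equality at $z=0$. So every supergradient of $u(\cdot,\sigma t)$ at $\xi+\sigma th$ is a supergradient of $u(\cdot,t)$ at $x$, and equals $p$. This proves (ii) and (iii).
\end{proof}

The next two lemmas are essentially known and are proved in Appendix \ref{appendix}. The first is a form of a theorem of Stromquist and Woodall \cite{SW}; the case $\lam=\frac12$ is the cutting lemma used in \cite{Bu,TY,HJMT}. The second is a time rescaling estimate of the kind used in \cite{DS}.

\begin{lem}\label{lem:cut}
Let $\gam$ be a curve on $[0,T]$ and let $\lam\in[0,1]$. There are at most $n+3$ nonoverlapping subintervals of $[0,T]$ whose lengths add up to $\lam T$ and on which the displacements of $\gam$ add up to $\lam\Delta(\gam)$.
\end{lem}

\begin{lem}\label{lem:stretch}
Assume {\rm(A5)}, and fix $p\in\R^n$ and $M>0$. Let $\gam$ be a curve of duration $T$ whose speed and action $A_p(\gam)$ are at most $M$. Let $\tilde\gam$ be its linear reparametrization to a duration $T'$ with $|T'-T|\le M$. Then $A_p(\tilde\gam)\le A_p(\gam)+o(1)$ as $T\to\infty$, uniformly in $\gam$ and $T'$.
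\end{lem}

\section{Long curves of small action}\label{sec:loops}

Definition \ref{def:rot} provides cheap loops only along some sequence of durations, with an error $o(T)$ in the displacement. We first upgrade this to all durations and a bounded error.

\begin{prop}\label{prop:loop}
Let $h\in\cR_p(z)$ and $\delta>0$. There is $C_\delta$ such that for every $T\ge0$ there is a loop $\gam$ at $z$, of speed at most $C_\delta$, with
\[
A_p(\gam)\le\delta,\qquad |T(\gam)-T|\le C_\delta,\qquad|\Delta(\gam)-Th|\le C_\delta.
\]
\end{prop}

\begin{proof}
Put $\eta=\delta/(3n+9)$. Let $\gam_j$ be the loops of Definition \ref{def:rot}, with durations $T_j$. Given $T$, fix $j$ so large that
\[
T_j>T,\qquad A_p(\gam_j)\le\eta,\qquad T\,|\Delta(\gam_j)/T_j-h|\le1.
\]
Lemma \ref{lem:cut} with $\lam=T/T_j$ gives at most $n+3$ pieces of $\gam_j$, of total duration $T$, whose total displacement is within $1$ of $Th$.

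Consider one piece $\gam_j|_{[s,s']}$. The parts of $\gam_j$ before and after it go from $z$ to $\gam_j(s)$ and from $\gam_j(s')$ to $z$. Therefore
\[
S_p(z,\gam_j(s))+A_p(\gam_j|_{[s,s']})+S_p(\gam_j(s'),z)\le A_p(\gam_j)\le\eta.
\]
Replace those two parts by the curves of Lemma \ref{lem:connect} with tolerance $\eta$. This turns the piece into a loop at $z$ of action at most $3\eta$. Let $\gam$ be the concatenation of these loops. Its action is at most $\delta$. We have added at most $2n+6$ curves, whose durations and speeds are bounded independently of $T$ and $j$, and the other estimates follow.
\end{proof}

Conversely, long curves of small average action must follow an itinerary. The argument uses minimizing measures in the spirit of Mather \cite{Ma}. As there is no Euler--Lagrange flow, we work on a space of paths.

\begin{prop}\label{prop:itin}
Let $\gam_j$ be curves with a common Lipschitz constant $M$ and durations $T_j\to\infty$. Suppose that $A_p(\gam_j)/T_j\to0$ and $\Delta(\gam_j)/T_j\to h$. After passing to a subsequence, there are a $(p,h)$-itinerary $(z_1,\dots,z_{n+1})$ and times $0\le s^1_j\le\dots\le s^{n+1}_j\le T_j$ such that $\gam_j(s^i_j)\to z_i$ in $X$ for each $i$.
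\end{prop}

\begin{proof}
Let $\cP$ be the set of $M$-Lipschitz maps $[0,\infty)\to X$, with the topology of locally uniform convergence. It is compact and metrizable, and the shift $\Theta\gam=\gam(\cdot+1)$ is continuous on it. On $\cP$ define
\[
d(\gam)=\Delta(\gam|_{[0,1]}),\qquad
\cE(\gam)=A_p(\gam|_{[0,1]})-v_p(\gam(1))+v_p(\gam(0)).
\]
The map $d$ is continuous. The map $\cE$ is nonnegative by \eqref{eq:dom}, and lower semicontinuous because $L$ is continuous and convex in the velocity.

Extend $\gam_j$ by a constant after time $T_j$. Let $\nu_j$ be the average of the Dirac masses at $\Theta^k\gam_j$ for $0\le k<\lfloor T_j\rfloor$. Along a subsequence, $\nu_j$ converges weakly to a $\Theta$-invariant probability measure $\nu$. The hypotheses give
\[
\int d\,d\nu=h,\qquad
\int\cE\,d\nu\le\liminf_{j\to\infty}\frac{A_p(\gam_j)+C}{\lfloor T_j\rfloor}=0.
\]
By the theorems of Poincar\'e and Birkhoff, there is a set $\cP_0\subset\operatorname{supp}\nu$ of full measure such that every $\gam\in\cP_0$ is recurrent under $\Theta$, satisfies $\cE(\Theta^k\gam)=0$ for all $k\ge0$, and has an asymptotic velocity
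\[
\bar d(\gam)=\lim_{k\to\infty}\Delta(\gam|_{[0,k]})/k.
\]
Moreover $\int\bar d\,d\nu=h$.

Let $\gam\in\cP_0$, and choose integers $k\to\infty$ along which $\gam(k)\to\gam(0)$ in $X$. Then $A_p(\gam|_{[0,k]})=v_p(\gam(k))-v_p(\gam(0))\to0$. Closing these curves by (P1), we see that $\bar d(\gam)\in\cR_p(\gam(0))$.

The mean of a bounded $\R^n$-valued function belongs to the convex hull of its values on any set of full measure. By Carath\'eodory's theorem, $h$ is therefore a convex combination of $\bar d(\gam^1),\dots,\bar d(\gam^{n+1})$ for some $\gam^i\in\cP_0$. The points $z_i=\gam^i(0)$ form a $(p,h)$-itinerary.

Since $\gam^i\in\operatorname{supp}\nu$, each neighborhood of $\gam^i$ has positive $\nu_j$-measure for all large $j$. This gives times $s_j^i\in[0,T_j]$ with $\gam_j(s^i_j)\to z_i$. Finally, we pass to a subsequence on which the order of these times is fixed, and relabel.
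\end{proof}

\section{A stability property of the Hopf--Lax formula}\label{sec:HL}

For a nonempty bounded Borel set $G\subset\R^n$, put
\[
\Lb_G(h)=\sup_{q\in G}\left\{q\cdot h-\Hb(q)\right\}.
\]
This function is convex and Lipschitz, and $\Lb_G\le\Lb$. We show that, at almost every point where $Du\in G$, the momenta outside $G$ have a negligible effect on near minimizers in \eqref{eq:HL}. The set $G$ may have empty interior or measure zero.

\begin{prop}\label{prop:HL}
For almost every $(x,t)\in\cD$ with $Du(x,t)\in G$, the following holds. If $\ep_j\to0^+$, $h_j\to h$, and
\begin{equation}\label{eq:near}
g(x-th_j)+t\Lb(h_j)\le u(x,t)+C\ep_j
\end{equation}
for some constant $C$, then
\begin{equation}\label{eq:nearG}
g(x-th_j)+t\Lb_G(h_j)\ge u(x,t)-o(\ep_j).
\end{equation}
\end{prop}

\begin{proof}
By inner regularity, it suffices to consider the points of a compact set $Z\subset\{(x,t)\in\cD:Du(x,t)\in G\}$. For $\lam\ge0$, let $K_\lam$ be the union of the segments from $(x-th,0)$ to $(x,t)$ over all $(x,t)\in Z$ and all $h$ with
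\[
g(x-th)+t\Lb(h)\le u(x,t)+t\lam.
\]
Since $\Lb$ is superlinear, these sets are compact and decrease to $K_0$ as $\lam\downarrow0$. Let $W_\lam=K_\lam\setminus(K_0\cap\cD)$. Then
\begin{equation}\label{eq:W}
\lim_{\lam\downarrow0}|W_\lam|=0,\qquad Du\in G\quad\text{on }K_\lam\setminus W_\lam,
\end{equation}
where the second statement is Lemma \ref{lem:char}(iii).

Fix $\theta\in(0,1)$ and $\lam>0$. Define the convex function
\[
\ell=\max\left\{\Lb-\lam,\ \theta\Lb+(1-\theta)\Lb_G\right\},
\]
and, for $F\subset\R^n$, the set
\[
B(F)=\left\{(x,t)\in Z:\ g(\zeta)+t\ell\left(\frac{x-\zeta}t\right)<u(x,t)\text{ for some }\zeta\in F\right\}.
\]
We claim that
\begin{equation}\label{eq:B}
|B(\R^n)|\le(2/\theta)^{n+2}|W_\lam|.
\end{equation}
By continuity, $B(\R^n)=B(\Q^n)$, and this is an increasing union of sets $B(F)$ with $F$ finite. So it is enough to estimate $|B(F)|$ for a finite ordered set $F$.

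For $(x,t)\in B(F)$, let $\zeta=\zeta(x,t)$ be the first element of $F$ that minimizes $g(\zeta)+t\ell((x-\zeta)/t)$. Put $h=(x-\zeta)/t$ and
\[
\Phi_\sigma(x,t)=(\zeta+\sigma th,\sigma t),\qquad 0\le\sigma\le1.
\]

\smallskip
\noindent{\bf Step 1.} \emph{For each $(x,t)\in B(F)$, the set of $\sigma$ with $\Phi_\sigma(x,t)\in W_\lam$ has measure greater than $\theta$.}

Since $\ell\ge\Lb-\lam$, the points $\Phi_\sigma(x,t)$ lie in $K_\lam$. The Lipschitz function $f(\sigma)=u(\Phi_\sigma(x,t))$ satisfies $f'\le t\Lb(h)$ almost everywhere, by the semigroup property. If $\Phi_\sigma(x,t)\notin W_\lam$, then $u$ is differentiable there, and \eqref{eq:W} gives the better bound
\[
f'(\sigma)=t\left(Du\cdot h-\Hb(Du)\right)\le t\Lb_G(h).
\]
If the measure in question were at most $\theta$, integration would yield
\[
u(x,t)-g(\zeta)\le t\left(\theta\Lb(h)+(1-\theta)\Lb_G(h)\right)\le t\ell(h).
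\]
This contradicts $(x,t)\in B(F)$.

\smallskip
\noindent{\bf Step 2.} \emph{For $0<\sigma<1$, the map $\Phi_\sigma$ is injective on $B(F)$.}

Suppose that $\Phi_\sigma(x,t)=\Phi_\sigma(x',t')$, and let $\zeta',h'$ correspond to $(x',t')$. Then $t=t'$ and
\[
\frac{x-\zeta'}t=(1-\sigma)h+\sigma h',\qquad \frac{x'-\zeta}t=(1-\sigma)h'+\sigma h.
\]
By convexity,
\[
g(\zeta')+t\ell\left(\frac{x-\zeta'}t\right)+g(\zeta)+t\ell\left(\frac{x'-\zeta}t\right)
\le g(\zeta)+t\ell(h)+g(\zeta')+t\ell(h').
\]
The right side is the sum of the two minima over $F$. So $\zeta$ and $\zeta'$ are minimizers for both points. Since we always chose the first minimizer, $\zeta=\zeta'$, and then $x=x'$.

\smallskip
\noindent{\bf Step 3.} \emph{Proof of \eqref{eq:B}.}

On each of the finitely many Borel sets where $\zeta$ is constant, $\Phi_\sigma$ is a homothety of $\R^{n+1}$ with ratio $\sigma$. By Step 2, $|\Phi_\sigma^{-1}(W_\lam)|\le\sigma^{-n-1}|W_\lam|$. Step 1 and Fubini's theorem now give
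\[
\frac\theta2\,|B(F)|\le\int_{\theta/2}^1|\Phi_\sigma^{-1}(W_\lam)|\,d\sigma\le(2/\theta)^{n+1}|W_\lam|.
\]

\smallskip
\noindent{\bf Step 4.} \emph{Conclusion.}

By \eqref{eq:W} and \eqref{eq:B}, almost every $(x,t)\in Z$ has the following property. For each rational $\theta\in(0,1)$ there is $\lam>0$ such that
\begin{equation}\label{eq:good}
g(x-th')+t\ell(h')\ge u(x,t)\qquad\text{for all }h'\in\R^n.
\end{equation}
Fix such a point and assume \eqref{eq:near}. Then $h\in\cV(x,t)$. Since $Du(x,t)\in G$, Lemma \ref{lem:char}(i) gives $\Lb_G(h)=\Lb(h)$. By continuity, $\ell(h_j)=\theta\Lb(h_j)+(1-\theta)\Lb_G(h_j)$ for large $j$. Subtracting $\theta$ times \eqref{eq:near} from \eqref{eq:good} with $h'=h_j$, we obtain
\[
g(x-th_j)+t\Lb_G(h_j)\ge u(x,t)-\frac{\theta}{1-\theta}\,C\ep_j
\]
for large $j$. As $\theta$ is arbitrarily small, \eqref{eq:nearG} follows.
\end{proof}

\section{Proof of Theorems \ref{thm:main1} and \ref{thm:main3}}\label{sec:proof}

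Throughout this section, $(x,t)\in\cD$ and $p=Du(x,t)$. For each fixed $R$, uniformly for $(x',t')\in N_{\ep,R}$, we have
\begin{equation}\label{eq:taylor}
u(x',t')=u(x,t)+p\cdot(x'-x)-\Hb(p)(t'-t)+o(\ep).
\end{equation}
Suppose that a curve $\gam$ has duration $t'/\ep$, starts at $\zeta/\ep$ and ends at $x'/\ep$. For every $q\in\R^n$, its cost in (P2) equals
\begin{equation}\label{eq:cost}
g(\zeta)+q\cdot(x'-\zeta)-t'\Hb(q)+\ep A_q(\gam).
\end{equation}

\subsection{The lower bound}

Let $\ep_j\to0$ and $(x_j,t_j)\in N_{\ep_j,R}$. Let $\gam_j$ be a minimizer for $u^{\ep_j}(x_j,t_j)$, and define $h_j$ by $x-th_j=\ep_j\gam_j(0)$. By \eqref{eq:cost}, for every $q$,
\begin{equation}\label{eq:id}
\begin{aligned}
u^{\ep_j}(x_j,t_j)={}&g(x-th_j)+t\left(q\cdot h_j-\Hb(q)\right)\\
&+q\cdot(x_j-x)-\Hb(q)(t_j-t)+\ep_jA_q(\gam_j).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:min}
The velocities $h_j$ satisfy \eqref{eq:near}. Along a subsequence, $h_j\to h\in\cV(x,t)$, and the conclusion of Proposition \ref{prop:itin} holds for $\gam_j$, $p$ and $h$.
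\end{lem}

\begin{proof}
The $h_j$ are bounded by (P2), and hence so are the sets $\partial\Lb(h_j)$. Take $q\in\partial\Lb(h_j)$ in \eqref{eq:id}. Then (P3) and \eqref{eq:dom} give \eqref{eq:near}. Thus any limit $h$ of a subsequence lies in $\cV(x,t)$. Along this subsequence, $\Delta(\gam_j)/T(\gam_j)\to h$.

Now take $q=p$ in \eqref{eq:id}. By Lemma \ref{lem:char}(i), $\ep_jA_p(\gam_j)\to0$. So Proposition \ref{prop:itin} applies.
\end{proof}

In particular, the infimum in \eqref{eq:w} is over a nonempty set. By the properties of $S_p$, the function $w(x,t,\cdot)$ is bounded and Lipschitz, uniformly for $(x,t)\in\cD$.

\begin{proof}[Proof of Theorem \ref{thm:main3}(i)]
Let $\{(p_i,f_i)\}_{i\in\N}$ be dense in $\R^n\times C(X\times X)$, and put
\[
G_{i,k}=\left\{q\in\R^n:\ |q-p_i|+\|S_q-f_i\|_{L^\infty}\le1/k\right\}.
\]
These sets are bounded. They are Borel, since $q\mapsto S_q(a,b)$ is upper semicontinuous and the norm can be computed on a countable dense set. Remove from $\cD$ the null sets that Proposition \ref{prop:HL} associates with the nonempty $G_{i,k}$, and let $(x,t)$ be a remaining point.

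It suffices to show that every sequence $\ep_j\to0$, $(x_j,t_j)\in N_{\ep_j,R}$ has a subsequence along which $\liminf\rho^{\ep_j}(x_j,t_j)\ge0$. Take the subsequence and the itinerary given by Lemma \ref{lem:min}. Fix $\delta\in(0,1)$ and choose $G=G_{i,k}$ with $p\in G$ and $2/k\le\delta$. Then
\begin{equation}\label{eq:G}
|q-p|+\|S_q-S_p\|_{L^\infty}\le\delta\qquad\text{for all }q\in G.
\end{equation}
By Proposition \ref{prop:HL}, there are $q_j\in G$ with
\begin{equation}\label{eq:qj}
g(x-th_j)+t\left(q_j\cdot h_j-\Hb(q_j)\right)\ge u(x,t)-o(\ep_j).
\end{equation}
Insert $q=q_j$ into \eqref{eq:id}. By \eqref{eq:taylor}, \eqref{eq:G} and \eqref{eq:qj},
\[
\frac{u^{\ep_j}(x_j,t_j)-u(x_j,t_j)}{\ep_j}\ge A_{q_j}(\gam_j)-CR\delta-o(1).
\]
Cut $\gam_j$ at the times $s_j^1,\dots,s_j^{n+1}$, and bound the action of each of the $n+2$ parts from below by $S_{q_j}$. With $z_0=\gam_j(0)$, we get from \eqref{eq:G}
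\begin{align*}
A_{q_j}(\gam_j)&\ge\sum_{i=0}^{n}S_p(z_i,z_{i+1})+S_p\left(z_{n+1},\frac{x_j}{\ep_j}\right)-(n+2)\delta-o(1)\\
&\ge w\left(x,t,\frac{x_j}{\ep_j}\right)-(n+2)\delta-o(1).
\end{align*}
Thus $\liminf\rho^{\ep_j}(x_j,t_j)\ge-(CR+n+2)\delta$, and we let $\delta\to0$.
\end{proof}

\begin{rem}\label{rem:convex}
If $g$ is convex and satisfies (A6), no points need to be removed from $\cD$. Indeed, $g$ is then differentiable, and $Dg(x-th)=p$ by Lemma \ref{lem:char}(ii). Convexity and Lemma \ref{lem:char}(i) give \eqref{eq:qj} with $q_j=p$.
\end{rem}

\subsection{The upper bound}

\begin{lem}\label{lem:competitor}
For each $\delta\in(0,1)$ there are a finite set $\cV_\delta\subset\cV(x,t)$ and a constant $C_\delta$ with the following property. For every $y\in\ol\Om$ and $T\ge0$, there are $h\in\cV_\delta$ and a curve $\gam$ ending at $y$, of speed at most $C_\delta$, such that
\[
A_p(\gam)\le w(x,t,y)+\delta,\qquad|T(\gam)-T|\le C_\delta,\qquad|\Delta(\gam)-Th|\le C_\delta.
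\]
\end{lem}

\begin{proof}
The expressions minimized in \eqref{eq:w} are uniformly Lipschitz in $y$, and $X$ is compact. So there are finitely many choices of $(h,z_0,\dots,z_{n+1})$ such that, for each $y$, one of them is within $\delta/2$ of the infimum. Let $\cV_\delta$ be the set of the velocities $h$ that occur. For each choice, fix a convex combination $h=\sum_i\lam_ih_i$ with $h_i\in\cR_p(z_i)$.

Given $y$, take the corresponding choice. Travel from $z_0$ through $z_1,\dots,z_{n+1}$ to $y$ along the curves of Lemma \ref{lem:connect}. On reaching $z_i$, $1\le i\le n+1$, insert the loop given by Proposition \ref{prop:loop} for the velocity $h_i$ and the time $\lam_iT$. Use the tolerance $\delta/(4n+6)$ for each of these $2n+3$ curves. After an integer translation, the concatenation ends at $y$ and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}(ii)]
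We may assume $\delta<1$. Let $(x',t')\in N_{\ep,R}$, and apply Lemma \ref{lem:competitor} with $y=x'/\ep$ and $T=t'/\ep$. Write $T(\gam)=T+\tau$, so that $|\tau|\le C_\delta$. Put $\zeta=\ep\gam(0)$ and $\xi=x-th$. Then $|\zeta-\xi|\le(CR+C_\delta)\ep$.

By (A6) and Lemma \ref{lem:char}(ii), $p\in D^+g(\xi)$. Since $\cV_\delta$ is finite,
\[
g(\zeta)\le g(\xi)+p\cdot(\zeta-\xi)+o(\ep)
\]
uniformly in $(x',t')$. By Lemma \ref{lem:char}(i), $u(x,t)=g(\xi)+p\cdot(x-\xi)-t\Hb(p)$. We use $\gam$ as a competitor in (P2) at time $t'+\ep\tau$. From \eqref{eq:cost} with $q=p$ and \eqref{eq:taylor}, we obtain
\begin{equation}\label{eq:upper}
u^\ep(x',t'+\ep\tau)\le u(x',t'+\ep\tau)+\ep A_p(\gam)+o(\ep).
\end{equation}
Hence $\rho^\ep(x',t'+\ep\tau)\le\delta+o(1)$, uniformly on $N_{\ep,R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
In the preceding proof, reparametrize $\gam$ linearly so that its duration is exactly $t'/\ep$. Its endpoints do not change, and by Lemma \ref{lem:stretch} its action increases by at most $o(1)$. Thus \eqref{eq:upper} holds with $\tau=0$. Since $\delta$ is arbitrary,
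\[
\limsup_{\ep\to0}\ \sup_{N_{\ep,R}}\rho^\ep\le0
\]
at every point of $\cD$. Together with Theorem \ref{thm:main3}(i) and Remark \ref{rem:convex}, this proves the assertions about \eqref{eq:main}.

At a point where \eqref{eq:main} holds, define
\begin{equation}\label{eq:U}
U^\ep(y,s)=\frac{u^\ep(\pi_\ep(x,y),t+\ep s)-u(\pi_\ep(x,0),t)}\ep.
\end{equation}
By periodicity, $U^\ep$ solves the state-constraint equation $U_s+H(y,DU)=0$ on $\ol\Om\times(-t/\ep,\infty)$. By \eqref{eq:main} and \eqref{eq:taylor}, it converges locally uniformly on $\ol\Om\times\R$ to
\[
U(y,s)=p\cdot y-\Hb(p)s+w(x,t,y).
\]
The stability of viscosity solutions shows that $w(x,t,\cdot)$ solves \eqref{eq:cell}.
\end{proof}

\section{Convergence of the gradients}\label{sec:grad}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $E^\ep=(u^\ep-u)/\ep$. By Theorem \ref{thm:main1},
\begin{equation}\label{eq:unf}
E^\ep(\pi_\ep(x,y),t)\to w(x,t,y)
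\end{equation}
for almost every $(x,t)$ and every $y\in Y_\Om$. In particular, $w$ is measurable, and so is the bounded function $D_yw$. For each cell $I=\ep(k+[0,1)^n)$, $k\in\Z^n$, and each integrable $f$,
\begin{equation}\label{eq:cellint}
\int_{I\cap\Om_\ep}f\,dx=\int_I\int_{Y_\Om}f(\pi_\ep(x,y))\,dy\,dx.
\end{equation}
The cells meeting the lateral boundary of $Q$ contribute a set of measure $O(\ep)$, and $E^\ep$ is bounded by (P3). The second limit in \eqref{eq:norms} now follows from \eqref{eq:unf} by dominated convergence.

Next, fix a point at which \eqref{eq:main} holds, and consider the functions $U^\ep$ of \eqref{eq:U} and their limit $U$ on $O=Y_\Om\times(0,1)$. They are uniformly Lipschitz and satisfy the equation almost everywhere. The derivatives of $U^\ep$ converge weakly$^*$ to those of $U$. Therefore
\[
\int_OH(y,DU^\ep)=-\int_OU^\ep_s\longrightarrow-\int_OU_s=\int_OH(y,DU).
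\]
By the weak lower semicontinuity of convex integrals,
\[
\limsup_{\ep\to0}\int_O\left[\frac{H(y,DU^\ep)+H(y,DU)}2-H\left(y,\frac{DU^\ep+DU}2\right)\right]\le0.
\]
The integrand is nonnegative. By (A5) and compactness, for each $\eta>0$ it is at least some $c(\eta)>0$ wherever $|DU^\ep-DU|\ge\eta$. So $DU^\ep\to DU$ in measure, and hence in $L^r(O)$. By the equation, $U^\ep_s\to U_s$ in $L^r(O)$ as well.

Put $F^\ep(x,t,y)=(Du^\ep,u^\ep_t)(\pi_\ep(x,y),t)$ and $F=(Du+D_yw,u_t)$. We have shown that, for almost every $(x,t)$,
\[
\int_0^1\int_{Y_\Om}|F^\ep(x,t+\ep s,y)-F(x,t,y)|^r\,dy\,ds\to0.
\]
Integrate over a slightly larger box than $Q$ by dominated convergence, and replace $t$ by $t-\ep s$. Since translations are continuous in $L^r$, it follows that $F^\ep\to F$ in $L^r(Q\times Y_\Om)$. The spatial components give \eqref{eq:grad}.

Finally, $u_t(\pi_\ep(x,y),t)\to u_t(x,t)$ in $L^r(Q\times Y_\Om)$, by \eqref{eq:cellint} and approximation of $u_t$ by continuous functions. The time component and \eqref{eq:cellint} then give the first limit in \eqref{eq:norms}.
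\end{proof}

\section{The optimality of Theorem \ref{thm:main1} and some nonconvergence results}\label{sec:ex}

In this section $\Om=\R^n$. We first show that the dependence of $w$ on $\cV(x,t)$ is real. The example has two cheap lanes, in the spirit of Hedlund's construction \cite{He}.

\begin{lem}\label{lem:lanes}
Let $n=2$ and
\[
H(y,p)=\tfrac12|p|^2+p_1\cos(2\pi y_2)-\tfrac12\sin^2(2\pi y_2).
\]
Let $g(x)=g_0(x_1)$, where $g_0\ge0$ is smooth, convex and Lipschitz, with zero set $(-\infty,0]$. Let $d$ be the distance on $\R/\Z$ with line element $|\sin(2\pi y_2)|\,|dy_2|$. Then $u=0$ in $\{x_1<t\}$, and \eqref{eq:main} holds there with
\[
w(x,t,y)=\begin{cases}\min\{d(0,y_2),d(\frac12,y_2)\}&\text{if }x_1<-t,\\ d(0,y_2)&\text{if }|x_1|<t.\end{cases}
\]
\end{lem}

\begin{proof}
Here $L(y,v)=\frac12|v-\cos(2\pi y_2)e_1|^2+\frac12\sin^2(2\pi y_2)$. It vanishes on the lane $\{y_2=0\}$ with velocity $e_1$, and on the lane $\{y_2=\frac12\}$ with velocity $-e_1$. Loops have nonnegative action, so $\Hb(q)\ge|q_1|$. Since $H(\cdot,0)\le0$, we get $\Hb(0)=0$. Hence $\Lb\ge0$ and $\Lb(\pm e_1)=0$. For $x_1<t$, it follows that $u=0$ and
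\[
\cV(x,t)=\{h:\Lb(h)=0,\ th_1\ge x_1\}.
\]

As $L\ge|\sin(2\pi y_2)||v_2|$, we have $S_0(a,b)\ge d(a_2,b_2)$. Equality holds if $a$ lies on a lane. To see this, first drift along the lane for a suitable time, then move with $v_1=\cos(2\pi y_2)$ and $|v_2|=|\sin(2\pi y_2)|+\eta$, and let $\eta\to0$.

On a loop at $z$ of small action, the second coordinate stays close to $z_2$. The form of $L$ then shows that $\cR_0(z)$ is $\{e_1\}$ on the first lane, $\{-e_1\}$ on the second, and empty elsewhere. If $x_1<-t$, both $e_1$ and $-e_1$ belong to $\cV(x,t)$, so either lane can be used alone. If $|x_1|<t$, then $e_1\in\cV(x,t)$ but $-e_1\notin\cV(x,t)$, so every admissible itinerary visits the first lane. This gives the formula for $w$, and \eqref{eq:main} holds because $g$ is convex.
\end{proof}

The two correctors above belong to the same $p=0$ and do not differ by a constant. By \eqref{eq:grad}, even the oscillations of $Du^\ep$ cannot be recovered from the local behavior of $u$.

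Next, we show that no rate can be added to \eqref{eq:main}.

\begin{lem}\label{lem:slow}
Let $n=1$, and let $\omega$ be a modulus of continuity. There are $V\in C^\infty(\T)$ and $\ep_j\to0$ such that, for $H=\frac12p^2-V(y)$ and $g=0$,
\[
u^{\ep_j}(x,t)-u(x,t)-\ep_jw\left(x,t,\frac x{\ep_j}\right)\le-j\,\ep_j\,\omega(\ep_j)
\]
whenever $1\le t\le2$ and $\dist(x/\ep_j,\Z)\ge\frac14$.
\end{lem}

\begin{proof}
Let $V_0\ge0$ be smooth, even and periodic, with zero set $\{0\}\cup\{\pm2^{-j}:j\ge2\}$ modulo $\Z$. Put $b_j=\int_0^{2^{-j}}\sqrt{2V_0}>0$, and choose $\ep_j\in(0,1/j)$ with $j\omega(\ep_j)+3\ep_j\le b_j$. Adding sufficiently small bumps at the points $\pm2^{-j}$, we obtain a smooth even periodic $V\ge V_0$ that vanishes exactly on $\Z$ and satisfies $V(2^{-j})\le\ep_j^2$. As in the previous proof, $\Hb(0)=0$, $u=0$, $\cA_0=\{0\}$, and
\[
w=\int_0^{|y|}\sqrt{2V}\qquad\text{for }|y|\le\tfrac12.
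\]

By symmetry, let $y=x/\ep_j\in[\frac14,\frac12]$ modulo $\Z$. Consider the curve of duration $t/\ep_j$ that rests at $2^{-j}$ and then moves to $y$ with speed $\sqrt{2V}+\ep_j$. The motion takes time at most $1/(2\ep_j)$. The rest costs at most $2\ep_j$, and the motion costs at most $\int_{2^{-j}}^y(\sqrt{2V}+\ep_j)$. The total is at most $w-b_j+3\ep_j$, and (P2) gives the claim.
\end{proof}

Finally, neither of the two additional assumptions can be omitted.

\begin{lem}\label{lem:fail}
Let $n=1$ and $\phi(y)=\frac1{4\pi}\sin(2\pi y)$. In each of the following cases, there is a nonempty open set of points $(x,t)$ at which \eqref{eq:main} fails for every choice of a periodic function $w(x,t,\cdot)$:
\begin{itemize}
\item[(i)] $H=\frac12(p-\phi'(y))^2$ and $g(x)=|x-1|$;
\item[(ii)] $H=|p-\phi'(y)|$ and $g(x)=x$.
\end{itemize}
\end{lem}

\begin{proof}
In case (i),
\[
u^\ep(x,t)=\ep\phi\left(\frac x\ep\right)+\min_\zeta\left\{|\zeta-1|-\ep\phi\left(\frac\zeta\ep\right)+\frac{(x-\zeta)^2}{2t}\right\}.
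\]
Since $|\phi'|\le\frac12$, the minimum is attained at $\zeta=1$ if $|x-1|<t/2$. In that region $u^\ep=u+\ep\phi(x/\ep)-\ep\phi(1/\ep)$.

In case (ii), direct substitution gives $u^\ep=x-t+\ep\phi(x/\ep)-\ep\phi((x-t)/\ep)$.

At the point $(\ep\lfloor x/\ep\rfloor,t)$, the quotient $(u^\ep-u)/\ep$ therefore equals $-\phi(1/\ep)$ in the first case and $\phi(t/\ep)$ in the second, for small $\ep$. Neither has a limit as $\ep\to0$.
\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{appendix}

We use the Hobby--Rice theorem \cite{HR}. It states that, for $f\in L^1([0,T];\R^m)$, one can cut $[0,T]$ at no more than $m$ points and sort the resulting intervals into two classes over which the integrals of $f$ are equal.

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Let $m=n+1$ and $f=(\dot\gam,1)$. Call $\lam$ attainable if $\int_Jf=\lam\int_0^Tf$ for some union $J$ of at most $m+2$ nonoverlapping intervals. The numbers $0$ and $1$ are attainable.

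Suppose that $\lam$ is attained by $J$, and apply the Hobby--Rice theorem to $f\mathbf 1_J$. The set $J$ is cut into at most $2m+2$ intervals, so one of the two classes contains at most $m+1$ of them. Their union attains $\lam/2$. Its complement in $[0,T]$ consists of at most $m+2$ intervals and attains $1-\lam/2$.

By induction, all dyadic numbers in $[0,1]$ are attainable. The set of attainable numbers is closed, by compactness of the endpoints, so it is all of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stretch}]
By (A2) and (A5), $L$ is differentiable in $v$ and $D_vL$ is jointly continuous. The action of the reparametrization of $\gam$ to duration $\mu T$ is
\[
\psi(\mu)=\int_0^T\mu\left(L\left(\gam,\frac{\dot\gam}\mu\right)+\Hb(p)\right)ds-p\cdot\Delta(\gam).
\]
Thus $\psi\in C^1([\frac12,2])$ and $|\psi'(\mu)-\psi'(1)|\le T\omega(|\mu-1|)$, for a modulus $\omega$ that depends only on $L$ and $M$. We have $\psi(1)\le M$, and $\psi\ge-C$ by \eqref{eq:dom}. For $\eta=T^{-1/2}\le\frac12$, it follows that
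\[
-C\le\psi(1\pm\eta)\le M\pm\eta\psi'(1)+\eta T\omega(\eta).
\]
Hence $|\psi'(1)|\le(M+C)T^{1/2}+T\omega(T^{-1/2})$. For large $T$ we conclude that
\[
|\psi(T'/T)-\psi(1)|\le M\left((M+C)T^{-1/2}+\omega(T^{-1/2})+\omega(M/T)\right),
\]
which tends to $0$.
\end{proof}

\begin{rem}
Steps 2 and 3 in the proof of Proposition \ref{prop:HL} also rest on a known device. Approximating a family of optimal segments by finitely many cones to obtain a volume estimate is a technique from \cite{BG,Ca}.
\end{rem}

\end{document}
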